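# Boundary limits for jump processes without scale invariance: sharp criteria and rates in arbitrary open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Song and Vondraček proved that ratios of harmonic functions of a jump process have limits at boundary points and at infinity, assuming a scale-invariant boundary Harnack principle. We replace scale invariance by the divergence of a series. For symmetric Lévy processes comparable to an isotropic unimodal process with doubling Lévy density, this gives a complete answer. Limits exist at finite boundary points of all open sets if and only if there is no Gaussian part. They exist at infinity if and only if the variance is infinite and the Lévy measure is asymptotically flat. We also obtain a modulus of continuity that does not depend on the open set. For the fractional Laplacian it is a Hölder modulus.

## 1. Introduction and results

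Let $X$ be a Hunt process with lifetime $\zeta$ on a locally compact separable metric space, with Lévy system $(j(x,y)\mu(dy),dt)$. For an open set $W$ put $\tau_W=\inf\{t\ge0:X_t\notin W\}$ and
$$H_W\varphi(x)=\mathbb E_x[\varphi(X_{\tau_W});\tau_W<\zeta],\qquad G_W\varphi(x)=\mathbb E_x\int_0^{\tau_W}\varphi(X_t)\,dt .$$
For open sets $D,U$, let $\mathcal H(D,U)$ be the class of functions $f\ge0$ such that $f=0$ on $U\setminus D$ and $f=H_{D\cap U}f<\infty$ on $D\cap U$. By the strong Markov property, $\mathcal H(D,U)\subset\mathcal H(D,V)$ if $V\subset U$.

Let $U$ be a neighbourhood of $\xi\in\partial D\cup\{\infty\}$ and let $f,g\in\mathcal H(D,U)$. We ask whether $f/g$ has a limit at $\xi$.

### 1.1. Previous results

Bogdan, Kulczycki and Kwaśnicki [BKK] proved that the limit exists for isotropic stable processes and arbitrary $D$.

Kim, Song and Vondraček ([KSV, Theorem 1.1], together with [KSV2]) extended this to Feller processes in duality. Juszczyszyn and Kwaśnicki [JK] also treated finite points. The theorem of [KSV] has three main hypotheses:

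- comparability of the jump kernel (C1, C2);
- uniform asymptotic continuity of the jump kernel (E1, E2);
- a factorized boundary Harnack principle (BHP) whose constant is *independent of the scale* (F1, F2).

Grzywny and Kwaśnicki [GK, Theorem 1.11] deduced limits at finite points for pure jump isotropic unimodal Lévy processes. They assume a continuity condition and the scaling condition $\nu(r_1)/\nu(r_2)\le M(r_2/r_1)^{d+\alpha}$ for small $r_1<r_2$, with $\alpha<2$. Chen and Wang [CW] characterized the scale-invariant BHP, and Cao and Chen [CC] proved it for many processes without duality.

In the negative direction, [JK] shows that the limit can fail for the sum of a one-dimensional Brownian motion and a stable process. Hölder continuity of $f/g$ is known for stable-like operators under geometric assumptions, such as a Lipschitz boundary ([Bo], [RS, Theorem 1.3]).

To my knowledge, all previous limit theorems for arbitrary open sets require a scale-invariant BHP. None gives a necessary and sufficient condition or a Hölder rate.

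### 1.2. A general criterion

Fix an open set $D$ and open sets
$$U_0\supset\overline{V_0}\supset V_0\supset U_1\supset\overline{V_1}\supset V_1\supset\cdots,$$
thought of as neighbourhoods of $\xi$. Put $D_n=D\cap U_n$ and $W_n=D\cap V_n$. We assume that every $D_n$ is nonempty, that $\mu(U_0^c)>0$, and that $\mu(D_0\setminus U_n)>0$ for some $n$. Limits at $\xi$ are taken along the sets $D_n$.

Our standing assumption is that there are positive finite functions $a,b$ and a constant $\kappa\ge1$ such that, for all $n$,
$$\kappa^{-1}a(z)b(y)\le j(z,y)\le\kappa\,a(z)b(y),\qquad z\in W_n,\ y\notin U_n.\tag{C}$$
Define
$$e_n=G_{W_n}a,\qquad T_n\varphi=\int_{U_n^c}b\varphi\,d\mu,\qquad J_n\varphi(z)=\frac1{a(z)}\int_{U_n^c}j(z,y)\varphi(y)\,\mu(dy),$$
and $T_\infty=\lim_nT_n$. Let $\Lambda_n\in[1,\infty]$ be the best constant in
$$\sup_{D_{n+1}}\frac f{e_n}\le\Lambda_n\inf_{D_{n+1}}\frac f{e_n}\qquad\text{for all bounded }f\in\mathcal H(D,V_n).\tag{1}$$
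We shall also use the weak continuity condition
$$\sup_{W_n}|J_n\varphi-T_n\varphi|\to0\qquad\text{whenever }T_\infty|\varphi|<\infty.\tag{E}$$

**Theorem 1.** *Assume (C). Let $f,g\in\mathcal H(D,U_0)$, with $g>0$ on $D_0$.*

*(a) Suppose that $\sum_n1/\Lambda_n=\infty$, and that either $T_\infty g=\infty$ or (E) holds. Then $f/g$ has a finite limit at $\xi$.*

*(b) In the situation of (a), the limit equals $\lim_nT_nf/T_ng$ if $T_\infty g=\infty$ or if $\sum_n\inf_{D_{n+1}}(e_n/g)=\infty$.*

*(c) Suppose that $f\le g$, and that*
$$\Big|\frac{j(z,y)}{a(z)b(y)}-1\Big|\le2^{k-n-3}\qquad\text{for }z\in W_n,\ y\notin U_k,\ 0\le k\le n.\tag{R}$$
*Then $\operatorname{osc}_{D_n}(f/g)\le\prod_{k<n}\big(1-\frac1{32\Lambda_k}\big)$.*

**This contains [KSV, Theorem 1.1].** Let $j$ be the kernel of the process for which the functions are harmonic. That process is $\widehat X$ in [KSV], and E2 is applied there to its kernel.

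- At a finite point $z_0$, take $U_n=B(z_0,16^{-n}r)$, $V_n=B(z_0,16^{-n}r/2)$, $a=1$ and $b=j(z_0,\cdot)$.
- At infinity, take the complements of the closed balls of radii $16^nr$ and $2\cdot16^nr$, with $a=j(\cdot,z_0)$ and $b=1$.

Then C1/C2 give (C), and E1/E2 give (E) by dominated convergence. F1/F2 give $\sup_n\Lambda_n<\infty$. Irregular boundary points form a polar set in [KSV], so the functions may be set to zero there.

Theorem 1 allows $\Lambda_n$ to grow, for example like $n\log n$. It needs (1) only for the given $D$, and uses neither duality nor the Feller property. The exponent in the series cannot be lowered (Section 7).

### 1.3. Lévy processes

Let $X$ be a symmetric Lévy process in $\mathbb R^d$, $d\ge1$, with Gaussian covariance matrix $A$ and Lévy density $\nu$. Assume that
$$a_0I\le A\le\kappa_0a_0I,\qquad \nu_0(|z|)\le\nu(z)\le\kappa_0\nu_0(|z|),$$
where $a_0\ge0$, $\kappa_0\ge1$, and $\nu_0:(0,\infty)\to(0,\infty)$ is nonincreasing. Write $B_r=B(0,r)$ and
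$$\sigma(r)=da_0+\int_{B_r}|z|^2\nu_0(|z|)\,dz .$$
By translation invariance it suffices to consider $\xi\in\{0,\infty\}$. The counterparts of C1 and C2 are the doubling conditions
$$(\mathrm D_0)\quad\nu_0(r)\le\kappa_0\nu_0(r+(r\wedge1))\ \ (r>0),\qquad\quad(\mathrm D_\infty)\quad\nu_0(r)\le\kappa_0\nu_0(2r)\ \ (r\ge1).$$
No scaling index is restricted. We call $\nu$ *flat* if
$$\lim_{|z|\to\infty}\frac{\nu*\varphi(z)}{\nu*\chi(z)}=\frac{\int\varphi}{\int\chi}\qquad\text{for all nonzero }0\le\varphi,\chi\in C_c^\infty .$$
We say that $D$ is *adjacent* to $0$ if $0\in\partial D$, and adjacent to $\infty$ if it is unbounded. We call $D$ *Greenian* if $G_D\mathbf 1_{B_r}$ is bounded for every $r$.

**Theorem 2.** *Let $\xi\in\{0,\infty\}$ and assume $(\mathrm D_\xi)$. The following are equivalent.*

*(i) For every open $D$ adjacent to $\xi$, every neighbourhood $U$ of $\xi$, and all $f,g\in\mathcal H(D,U)$ with $g>0$ on $D\cap U$, the ratio $f/g$ has a finite limit at $\xi$.*

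*(ii) For $\xi=0$: $A=0$. For $\xi=\infty$: $\int|z|^2\nu(z)\,dz=\infty$ and $\nu$ is flat.*

*If $X$ is not compound Poisson, they are also equivalent to:*

*(iii) Every Greenian $D$ adjacent to $\xi$ has exactly one Martin boundary point associated with $\xi$. That is, $G_D(x,y)/G_D(x,y_0)$ has a finite limit as $D\ni x\to\xi$, for all $y,y_0\in D$.*

*In that case the Martin kernel at $\xi$ is minimal harmonic if and only if $\xi$ is accessible. This means $G_D\nu(y_0)=\infty$ for $\xi=0$, and $\mathbb E_{y_0}\tau_D=\infty$ for $\xi=\infty$.*

At finite points no continuity of $\nu$ is needed. For rates we assume, for some $\eta>0$,

- $(\mathrm R_0)$: $|\nu(y+z)/\nu(y)-1|\le\kappa_0\big(|z|/(|y|\wedge1)\big)^\eta$ when $|z|\le(|y|\wedge1)/2$;
- $(\mathrm R_\infty)$: $|\nu(y+z)/\nu(y)-1|\le\kappa_0(|z|/|y|)^\eta$ when $|y|\ge1$ and $|z|\le|y|/2$.

**Theorem 3.** *Assume $(\mathrm D_\xi)$ and $(\mathrm R_\xi)$. There are $C,\gamma>0$, depending only on $X$, such that the following holds for every open set $D$. Let $f,g\in\mathcal H(D,U)$, with $f\le g$ and $g>0$ on $D\cap U$.*

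*(a) If $\xi=0\in\overline D$, $U=B_R$ and $r\le R\le1$, then $\operatorname{osc}_{D\cap B_r}(f/g)\le C(\sigma(r)/\sigma(R))^\gamma$.*

*(b) If $\xi=\infty$, $D$ is unbounded, $U=\{|x|>R\}$ and $r\ge R\ge1$, then $\operatorname{osc}_{D\cap\{|x|>r\}}(f/g)\le C(\sigma(R)/\sigma(r))^\gamma$.*

*Moreover, if $\xi=0$, then all $f,g\in\mathcal H(D,B_1)$ that are positive on $D\cap B_1$ satisfy*
$$\Big|\frac{f(x)g(y)}{f(y)g(x)}-1\Big|\le C\,\sigma(|x-y|)^\gamma,\qquad x,y\in D\cap B_{1/4}.\tag{2}$$

For the isotropic $\alpha$-stable process, $\sigma(r)=cr^{2-\alpha}$. So (2) gives Hölder continuity of $f/g$ up to the boundary of **every** open set, with constants depending only on $d$ and $\alpha$.

## 2. Proof of Theorem 1

We use oscillation reduction, splitting a function into a near part and a far part as in [Bo, BKK]. The point of Lemma 4 is that the far part, which changes sign, produces no additive error. Gains that tend to zero can therefore be accumulated.

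Let $\varphi$ be a linear combination of functions in $\mathcal H(D,U_0)$. Since $\overline{V_n}\subset U_n$, the Lévy system gives
$$\varphi=H_{W_n}(\varphi\mathbf 1_{U_n})+G_{W_n}(aJ_n\varphi)\qquad\text{on }W_n.\tag{3}$$
In particular,
$$f\ge\kappa^{-1}e_n\,T_nf\qquad\text{on }W_n,\tag{4}$$
so $T_nf<\infty$. In the same way $1\ge\kappa^{-1}e_nT_n1$, so $0<e_n<\infty$ on $W_n$. Inequality (1) extends to unbounded $f$, because $H_{W_n}(f\wedge k)\uparrow f$.

Let $m_n$ and $M_n$ be the infimum and supremum of $f/g$ on $D_n$, and let $\omega_n=M_n-m_n$. When $M_n<\infty$, put
$$u_n=f-m_ng,\qquad v_n=M_ng-f .$$
These functions are nonnegative on $U_n$, and $u_n+v_n=\omega_ng$.

**Lemma 4.** *If $M_n<\infty$ and*
$$\inf_{W_n}J_nu_n+\inf_{W_n}J_nv_n\ge\frac{\omega_nT_ng}{2\kappa},\tag{5}$$
*then $\omega_{n+1}\le\big(1-\frac1{8\kappa^2\Lambda_n}\big)\omega_n$.*

*Proof.* We may assume $\Lambda_n<\infty$, and we drop the index $n$. It suffices to show that one of $u,v$ is at least $\omega g/(8\kappa^2\Lambda)$ throughout $D_{n+1}$.

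By symmetry, assume that $p=\inf_WJu$ is the larger of the two infima. By (5), $p\ge\omega Tg/(4\kappa)$ and $Jv\ge-p$. The functions $u^0=H_W(u\mathbf 1_U)$ and $v^0=H_W(v\mathbf 1_U)$ belong to $\mathcal H(D,V)$. By (3), on $W$,
$$u\ge u^0+pe,\qquad v\ge v^0-pe,\qquad u^0+v^0\ge\omega(g-\kappa e\,Tg).$$
Let $S=\sup_{D_{n+1}}g/e$, which is finite by (1).

If $\omega S\le8\kappa^2\Lambda p$, then $u\ge pe\ge\omega g/(8\kappa^2\Lambda)$ on $D_{n+1}$.

Otherwise $\omega S>8\kappa^2\Lambda p\ge2\kappa\omega Tg$, and hence $\sup_{D_{n+1}}(u^0+v^0)/e\ge\omega S/2$. By (1), one of $u^0,v^0$ is at least $\omega Se/(4\Lambda)$ throughout $D_{n+1}$. Since $p<\omega S/(8\Lambda)$, the corresponding function $u$ or $v$ is at least $\omega Se/(8\Lambda)\ge\omega g/(8\Lambda)$ there. ∎

*Proof of (a).* Some $\Lambda_N$ is finite, so $M_n<\infty$ for $n>N$. Suppose that $\omega_\infty=\lim\omega_n>0$. We show that (5) holds for all large $n$. Lemma 4 and $\sum1/\Lambda_n=\infty$ then give $\omega_\infty=0$, a contradiction.

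Suppose first that $T_\infty g=\infty$, and let $n\ge k>N$. The sum of negative parts $u_n^-+v_n^-$ is at most $(\omega_k-\omega_n)g$ on $U_k$, and at most $f+M_kg$ elsewhere. Thus
$$T_n(u_n^-+v_n^-)\le(\omega_k-\omega_\infty)T_ng+T_k(f+M_kg).$$
Since $k$ is arbitrary, $T_n(u_n^-+v_n^-)=o(T_ng)$. By (C), the left side of (5) is at least
$$\kappa^{-1}T_n(u_n^++v_n^+)-\kappa T_n(u_n^-+v_n^-)\ge\kappa^{-1}\omega_nT_ng-o(T_ng).$$
This gives (5) for large $n$.

Suppose now that $T_\infty g<\infty$. Then $T_\infty f<\infty$, because $f/g$ is bounded on $D_{N+1}$. By (E), applied to $f$ and $g$, the left side of (5) equals $\omega_nT_ng+o(1)$. Since $T_\infty g>0$, (5) again holds for large $n$. ∎

*Proof of (b).* Let $\ell$ be the limit. If $T_\infty g=\infty$, the claim follows from
$$|T_nf-\ell T_ng|\le\omega_kT_ng+T_k(f+\ell g),\qquad n\ge k .$$
Otherwise, suppose that $\ell<T_\infty f/T_\infty g$. By (E) there is $\delta>0$ such that $J_nu_n\ge\delta$ on $W_n$ for large $n$. Then (3) gives $m_{n+1}-m_n\ge\delta\inf_{D_{n+1}}(e_n/g)$, which contradicts the boundedness of $(m_n)$. The opposite inequality is excluded by using $v_n$. ∎

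*Proof of (c).* Under (R) we may take $\kappa=2$. Let $\pi_n$ denote the product, so that $\pi_k\le\frac{32}{31}\pi_{k+1}$. We have $\omega_0\le1=\pi_0$. Assume that $\omega_k\le\pi_k$ for all $k\le n$. We may also assume $\omega_n>\pi_{n+1}$, since otherwise $\omega_{n+1}\le\pi_{n+1}$ trivially.

For $1\le k\le n$ we have $|u_n|,|v_n|\le\pi_{k-1}g$ on $U_{k-1}\setminus U_k$. On $U_0^c$ we have $|u_n|,|v_n|\le g$. Hence (R) gives
$$|J_nu_n-T_nu_n|\le\tfrac18\cdot\tfrac{32}{31}\pi_nT_ng\le\tfrac14\omega_nT_ng,$$
and the same bound holds for $v_n$. Since $T_nu_n+T_nv_n=\omega_nT_ng$, (5) holds. Lemma 4 gives $\omega_{n+1}\le\pi_{n+1}$. ∎

## 3. Factorization with an explicit constant

From now on $X$ is as in Section 1.3, with generator $L$. In this section constants depend only on $X$. Put
$$K(r)=\frac{\sigma(r)}{r^2},\qquad h(r)=K(r)+\int_{|z|\ge r}\nu_0(|z|)\,dz,\qquad Q(r)=\frac{K(r)}{r^d\nu_0(r)} .$$
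The function $h$ is nonincreasing. Monotonicity of $\nu_0$ gives $Q\ge c$ and $\sigma(2r)\le2^{d+2}\sigma(r)$. The identity behind Theorem 2 is
$$(\log\sigma)'(r)=\frac{c_d}{rQ(r)}\qquad\text{for a.e. }r.\tag{6}$$
We therefore need a bound on $\Lambda_n$ that is *linear* in $Q$.

We use the following sub-mean-value property. If $f\in\mathcal H(D,V)$ and $S\le\tau_V$ is a stopping time, then
$$f(x)\le\mathbb E_x[f(X_S);S<\infty].\tag{7}$$
Indeed, $f(X_{\tau_{D\cap V}})=0$ on $\{\tau_{D\cap V}<S\}$. On the complementary event, apply the strong Markov property at $S$.

**Lemma 5.** *Let $W$ be open, let $\alpha\ge0$ be bounded on $W$, and let $\beta\ge0$ be integrable. Suppose that $\nu(y-z)\ge\alpha(z)\beta(y)$ for all $z\in W$ and $y\ne z$, and that $\int_{W^c}\beta\ge\delta\int\beta>0$. If $f=H_Wf\ge0$, then*
$$f\ge\delta\,G_W\alpha\int\beta f\qquad\text{on }W .$$

*Proof.* Using independent uniform random variables, mark each jump from $z\in W$ to $y$ with probability $\alpha(z)\beta(y)/\nu(y-z)$. Let $S$ be the time of the first marked jump in $(0,\tau_W]$, with $S=\infty$ if there is none. Put $\tilde e(x)=\mathbb E_x\int_0^{S\wedge\tau_W}\alpha(X_t)\,dt$. The compensation formula gives
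$$\mathbb E_x[\varphi(X_S);S<\infty]=\tilde e(x)\int\beta\varphi,\qquad\varphi\ge0 .$$
By the strong Markov property at $S$,
$$f\ge\tilde e\int\beta f,\qquad G_W\alpha=\tilde e\Big(1+\int_W\beta\,G_W\alpha\Big).$$
The probability of leaving $W$ by a jump is at most one, so $G_W\alpha\le1/\int_{W^c}\beta$. Hence $G_W\alpha\le\tilde e/\delta$. ∎

The next lemma is a variant of the supremum estimate [GK, Theorem 1.5]. It has a decaying tail and does not require isotropy.

**Lemma 6.** *Let $f\in\mathcal H(D,B(x_0,2R))$ be bounded. Then $f(x_0)\le C\Theta$, where*
$$\Theta=R^{-d}\int_{B(x_0,2R)}f+\frac1{h(R)}\int_{|y-x_0|\ge2R}\nu_0(|y-x_0|-R)f(y)\,dy .$$

*Proof.* Take $x_0=0$. Put $\bar f(s)=\sup_{|x|\le s}f(x)$ and $N=4\sqrt{\kappa_0}$. Fix $0\le s<s'\le R$ and $|x|\le s$. Set $\rho=(s'-s)/(N+1)$ and $t=1/K(\rho)$.

Let $Y$ be $X-X_0$ with the jumps of size at least $\rho$ removed. Write $Y=Y'+Y''$ as a sum of independent symmetric Lévy processes, where $Y'$ has Gaussian covariance $a_0I$ and Lévy density $\nu_0(|z|)\mathbf 1_{|z|<\rho}$. Then
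$$\mathbb E|Y'_t|^2=\rho^2,\qquad\mathbb E|Y'_t|^4\le3\rho^4+t\int_{B_\rho}|z|^4\nu_0(|z|)\,dz\le4\rho^4,\qquad\mathbb E|Y_t|^2\le\kappa_0\rho^2 .$$
By the Paley–Zygmund and Doob inequalities, the event
$$\Gamma=\Big\{|Y'_t|>\rho/2,\ \sup_{t'\le t}|Y_{t'}|<N\rho\Big\}$$
has probability at least $\frac9{64}-\frac1{16}>\frac1{16}$.

By Watanabe's theorem [W], an isotropic Lévy process with a radially nonincreasing Lévy density has, away from the origin, a radially nonincreasing density at each time. So the density of $Y'_t$ is at most $1/|B_{\rho/2}|$ on $\{|y|>\rho/2\}$. Conditioning on $Y''$ gives
$$\mathbb E[f(x+Y_t);\Gamma]\le C\rho^{-d}\int_{B_{2R}}f .$$

Let $S_1=t\wedge\inf\{t':|Y_{t'}|\ge N\rho\}$, and let $S_2$ be the time of the first jump of size at least $\rho$. By (7) at $S_1\wedge S_2$,
$$f(x)\le\mathbb Ef(x+Y_{S_1})+\mathbb E_x[f(X_{S_2});S_2\le S_1].$$
We have $|x+Y_{S_1}|\le s'$, and $S_1=t$ on $\Gamma$. So the first term is at most $\frac{15}{16}\bar f(s')+C\rho^{-d}\int_{B_{2R}}f$.

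Since $\mathbb E(t\wedge S_2)\le2/h(\rho)$, the compensation formula bounds the second term by
$$\frac{2\kappa_0}{h(\rho)}\Big(\nu_0(\rho)\int_{B_{2R}}f+\int_{|y|\ge2R}\nu_0(|y|-R)f(y)\,dy\Big).$$
Now $\nu_0(\rho)/h(\rho)\le C\rho^{-d}$ and $h(\rho)\ge h(R)$. Therefore
$$\bar f(s)\le\tfrac{15}{16}\bar f(s')+C\Big(\frac R{s'-s}\Big)^d\Theta .$$
We finish with the standard Giaquinta–Giusti iteration. Choose $\lambda<1$ with $\lambda^d>15/16$ and apply this inequality along $s_k=R(1-\lambda^k)$. Since $f$ is bounded, we obtain $\bar f(0)\le C\Theta$. ∎

**Proposition 7.** *Assume $(\mathrm D_\xi)$, and use the following notation.*

- *For $\xi=0$ and $r\le1$: $V=B_r$, $V'=B_{r/4}$, $\alpha=1$, and $I_r(f)=\int\nu_0(|y|\vee r)f(y)\,dy$.*
- *For $\xi=\infty$ and $r\ge1$: $V=\{|x|>r\}$, $V'=\{|x|>4r\}$, $\alpha=\nu_0(|\cdot|)$, and $I_r(f)=\int_{B_{3r}}f$.*

*Let $D$ be open and $W=D\cap V$. If $f=H_Wf$ takes values in $[0,\infty]$ and vanishes on $V\setminus D$, then*
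$$c\,I_r(f)\,G_W\alpha\le f\le C\,Q(r)\,I_r(f)\,G_W\alpha\qquad\text{on }D\cap V'.$$

*Proof. Lower bound.* Apply Lemma 5 with $\beta(y)=c\,\nu_0(|y|\vee r)$ if $\xi=0$, and with $\beta=c\mathbf 1_{B_{3r}}$ if $\xi=\infty$. Monotonicity and doubling give $\nu(y-z)\ge\alpha(z)\beta(y)$ for $z\in V$. They also give $\int_{V^c}\beta\ge\delta\int\beta$, with $\delta$ independent of $r$.

*Upper bound.* By monotone convergence we may assume that $f$ is bounded. We use a cutoff argument as in [BKK, BKuK]. Let $\varphi\in C_c^\infty(B_{4r})$ satisfy $0\le\varphi\le1$ and $|\nabla^2\varphi|\le Cr^{-2}$. Symmetry and Taylor's formula give
$$L\varphi\le Cr^{-2}\sigma(r)+Cr^d\nu_0(r)\le CK(r).\tag{8}$$

*Case $\xi=0$.* Lemma 6 with $R=r/8$, together with $(\mathrm D_0)$, gives
$$K(r)\sup_{B_{3r/4}}f\le CK(r)r^{-d}\int_{B_r}f+CI_r(f)\le CQ(r)I_r(f).$$
Let $W'=D\cap B_{r/2}$ and $x\in D\cap V'$, so that $f(x)=H_{W'}f(x)$. Exit positions in $B_{r/2}$ contribute nothing. By the Lévy system and $(\mathrm D_0)$, exit positions with $|y|\ge3r/4$ contribute at most $CI_r(f)\mathbb E_x\tau_{W'}$.

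Choose $\varphi$ equal to $1$ on $\{r/2\le|y|\le3r/4\}$ and to $0$ on $B_{r/4}$. By Dynkin's formula and (8), the probability of exiting into this annulus is at most $CK(r)\mathbb E_x\tau_{W'}$. These estimates give the upper bound.

*Case $\xi=\infty$.* Let $F(x)=\int_{B_r}f(x+y)\,dy$, and let $S$ be the entrance time of $X$ into $\overline{B_{2r}}$. For $|y|<r$, the process $X+y$ stays in $V$ before time $S$. Apply (7) to $X+y$ and integrate over $y$. This gives
$$F(x)\le\mathbb E_x[F(X_S);S<\infty]\le I_r(f)\qquad\text{for all }x .$$
For $|x_0|\ge2r$, apply Lemma 6 with $R=r/2$. By doubling and Fubini's theorem, the tail integral in $\Theta$ is at most
$$Cr^{-d}\int\nu_0(|x-x_0|\vee r)F(x)\,dx\le Cr^{-d}h(r)I_r(f).$$
Hence $f\le Cr^{-d}I_r(f)$ on $\{|y|\ge2r\}$.

Let $W'=D\cap\{|y|>3r\}$ and $x\in D\cap V'$. In $f(x)=H_{W'}f(x)$, exit positions with $|y|>3r$ contribute nothing. Those with $|y|<2r$ contribute at most $CI_r(f)G_{W'}\alpha(x)$.

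Choose $\varphi=1$ on $\overline{B_{3r}}$. Use (8) for $|z|\le8r$, and use $L\varphi(z)=\nu*\varphi(z)\le Cr^d\alpha(z)$ for $|z|>8r$. This gives $L\varphi\le Cr^dQ(r)\alpha$ on $W'$. By Dynkin's formula at $\tau_{W'}\wedge t$, with $t\to\infty$, the probability of exiting into $\{2r\le|y|\le3r\}$ is at most $Cr^dQ(r)G_{W'}\alpha(x)$. The upper bound follows. ∎

## 4. Sufficiency and rates

Fix $\vartheta\in(0,1/4]$.

- For $\xi=0$ and $R\le1$, put $r_k=R\vartheta^k$, $U_n=B_{r_{2n}}$, $V_n=B_{r_{2n+1}}$, $a=1$ and $b=\nu$.
- For $\xi=\infty$ and $R\ge1$, put $r_k=R\vartheta^{-k}$, $U_n=\{|x|>r_{2n}\}$, $V_n=\{|x|>r_{2n+1}\}$ and $b=1$. Let $a$ be any function comparable to $\nu_0(|\cdot|)$ on $U_0$.

Condition $(\mathrm D_\xi)$ gives (C), and Proposition 7 gives $\Lambda_n\le CQ(r_{2n+1})$. By doubling, $Q$ varies by a bounded factor between $r_{2n}$ and $r_{2n+2}$. So (6) yields
$$\sum_{k<n}\frac1{\Lambda_k}\ge c\sum_{k<n}\frac1{Q(r_{2k+1})}\ge c_\vartheta\Big|\log\frac{\sigma(r_{2n})}{\sigma(R)}\Big|.\tag{9}$$
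The right side tends to infinity exactly when $A=0$ (for $\xi=0$), or when the variance is infinite (for $\xi=\infty$).

*Proof of (ii)⇒(i) in Theorem 2.* Choose $R$ so that $U_0\subset U$. By (9) and Theorem 1(a), it remains to check (E).

Let $\xi=0$, let $\int\nu|\varphi|<\infty$, and let $z_n\in V_n$. The functions $|\nu(y-z_n)-\nu(y)|\,|\varphi(y)|\mathbf 1_{U_n^c}(y)$ are dominated by $C\nu|\varphi|$. Translations are continuous in $L^1_{\rm loc}(\mathbb R^d\setminus\{0\})$, so every subsequence has a further subsequence that tends to zero almost everywhere. Dominated convergence gives (E).

Let $\xi=\infty$. Take $a=\nu*\chi$, where $\chi\in C_c^\infty(B_{1/2})$ is a probability density. Flatness gives (E) for $\varphi\in C_c^\infty$. Since $|J_n\varphi|\le\kappa\|\varphi\|_1$, it extends to all $\varphi\in L^1$. ∎

Proposition 7 also gives $g\le CQ(r_{2n+1})(T_\infty g)\,e_n$ on $D_{n+1}$. So under (ii), Theorem 1(b) and (9) show that
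$$\lim_{x\to\xi}\frac{f(x)}{g(x)}=\lim_{n\to\infty}\frac{T_nf}{T_ng}.\tag{10}$$

*Proof of Theorem 3.* At infinity take $a=\nu$. By $(\mathrm R_\xi)$, the left side of (R) is at most $\kappa_0\vartheta^{\eta(2(n-k)+1)}$. So (R) holds for small $\vartheta$. Theorem 1(c) and (9) prove (a) and (b) for $r=r_{2n}$. The doubling of $\sigma$ gives the intermediate radii.

For (2), normalize so that $f(y)=g(y)$. Proposition 7 gives $f/g\le C$ on $D\cap B_{1/4}$. Now apply (a), centred at $y$ and with $R=1/2$, to the pair $f$, $f+g$. ∎

## 5. Green functions and necessity

### 5.1. Green functions

If $X$ is not compound Poisson, it has transition densities. We then use the standard theory of [BG, Chapter VI]. The operator $G_D$ has a symmetric kernel that vanishes off $D\times D$. For open $W\subset D$ and $y\notin\overline W$, we have $G_D(\cdot,y)=H_WG_D(\cdot,y)$.

Let $D$ be Greenian and adjacent to $\xi$, and let $V,V'$ be as in Proposition 7. For $y\in D\setminus\overline V$, the function $G_D(\cdot,y)$ is finite almost everywhere, and $I_r(G_D(\cdot,y))>0$. By the proposition it is positive and finite on $D\cap V'$, so it belongs to $\mathcal H(D,V')$. **This proves (i)⇒(iii).**

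The proposition also gives
$$\frac{G_D(x,y)}{G_D(x,y_0)}\le C_r\frac{G_D(x',y)}{G_D(x',y_0)},\qquad x,x'\in D\cap V',\quad y,y_0\in D\setminus\overline V.\tag{11}$$

Consider the following property.

> **(P)** Let $D$ be Greenian and adjacent to $\xi$. Let $\varphi,\chi$ be bounded, compactly supported and zero near $\xi$, with $\chi\ge0$ and $\int_D\chi>0$. Then $G_D\varphi/G_D\chi$ has a limit at $\xi$.

Statement (i) implies (P), because $G_D\varphi^\pm$ and $G_D\chi$ belong to $\mathcal H(D,U)$ for small $U$, and $G_D\chi>0$ near $\xi$ by Proposition 7. Statement (iii) implies (P) by (11) and dominated convergence. It remains to show that (P) fails whenever (ii) fails.

Below, $Z$ is the first coordinate of $X$, with characteristic exponent $\psi$.

### 5.2. The case $\xi=0$, $A\ne0$

This extends the one-dimensional example in [JK]. Let $D=B_1\setminus\{x_1=0\}$.

Suppose that $1/(1+\psi)$ is integrable. Then the hitting time $S_0$ of zero by $Z$ satisfies $\mathbb E_te^{-S_0}=u(t)/u(0)$, where $u(t)=\frac1{2\pi}\int\frac{\cos t\theta}{1+\psi(\theta)}d\theta$; see [Be, Section II.5]. Since $\mathbb E_x\tau_D$ is bounded, the resolvent equation gives
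$$\mathbb E_x\tau_D\le C\,\mathbb E_x(1-e^{-\tau_D})\le C\int\frac{1-\cos x_1\theta}{1+\psi(\theta)}\,d\theta.\tag{12}$$
In the present case $\psi(\theta)\ge a_0\theta^2/2$ with $a_0>0$. Hence $\mathbb E_x\tau_D\le C_1|x_1|$.

Let $w\in C_c^\infty(B_1)$ be $x_1$ times a radial cutoff equal to $1$ near $0$. Then $w=0$ off $D$, so $w=G_D(-Lw)$ by Dynkin's formula. The function $Lw$ is odd and continuous, so $|Lw|\le1/(2C_1)$ on some small ball $B_\delta$.

Put $\chi=\mathbf 1_{D\setminus B_\delta}$ and $\varphi=-\chi Lw$. Near $0$ we have
$$|G_D\varphi(x)-x_1|\le|x_1|/2,\qquad0<G_D\chi(x)\le C_1|x_1| .$$
So $G_D\varphi/G_D\chi$ is at least $1/(2C_1)$ for $x_1>0$, and at most $-1/(2C_1)$ for $x_1<0$. Thus (P) fails.

### 5.3. The case $\xi=\infty$, finite variance

Let $\Pi$ be the Lévy measure of $Z$, and let $\tau$ be its exit time from $(0,\infty)$, which is finite almost surely. By the central limit theorem, $\mathbb P_0(Z_{s^2}\le-s)\ge c$ for large $s$. So from any point of $(0,s]$, the process exits within time $s^2$ with probability at least $c$. By the strong Markov property, the mean time spent in $(0,s]$ before $\tau$ is at most $Cs^2$, from any starting point. The Lévy system then gives, for large $s$,
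$$\sup_{t>0}\mathbb P_t(Z_\tau\le-s)\le C\int_{[s,\infty)}z^2\,\Pi(dz)=:\varepsilon(s).$$
Since the variance is finite, $\varepsilon(s)\to0$.

Fix a large $s$ with $\varepsilon(s)\le1/2$. For $l\ge s$ let $D=\{|x_1|>l\}$. Let $F(t)$ be the mean time that $Z$, started at $t$, spends in $(l,l+3s)$ before it enters $[-l,l]$.

From either side, $Z$ jumps over $[-l,l]$ before entering it with probability at most $\varepsilon(2l)\le1/2$. Hence $\sup F\le Cs^2+\frac12\sup F$. Applying this first with a finite time horizon, we obtain $\sup F\le2Cs^2$. The same argument with longer intervals shows that $D$ is Greenian. It also follows that
$$F(-t)\le2Cs^2\varepsilon(2l)\qquad\text{for }t>l .$$

From $t\ge l+3s$, the first entrance into $(-\infty,l+2s]$ lies in $(l+s,l+2s]$ with probability at least $1/2$. So $F(t)\ge c_s>0$, with $c_s$ independent of $l$. Choose $l$ so large that $F(t)\ge3F(-t)$ for all $t\ge l+3s$.

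Let $\varphi$ be the indicator of $(l,l+3s)\times[0,1]^{d-1}$, and put $\chi(x)=\varphi(-x)$ and $f=G_D\varphi$. Then $G_D\chi(x)=f(-x)$. Translation invariance gives $\int f(t,x')\,dx'=F(t)$. So for every large $t$ there is a point $x=(t,x')$ with $f(x)\ge2f(-x)$. The ratio $G_D\varphi/G_D\chi$ is at least $2$ at $x$ and at most $1/2$ at $-x$. Thus (P) fails.

### 5.4. The case $\xi=\infty$, $\nu$ not flat

We first claim that $\nu*w_1/\nu*w_2$ has no limit at infinity for some nonzero $0\le w_1,w_2\in C_c^\infty$.

Suppose otherwise. Fix $w_2$ and put $\ell(w)=\lim\nu*w/\nu*w_2$. By doubling, $c\int w\le\ell(w)\le C\int w$ for $w\ge0$. Translating both test functions does not change the limit of their ratio. Hence $\ell(w(\cdot+y))=k(y)\ell(w)$, where $k$ is positive, bounded and multiplicative. So $k\equiv1$, and $\ell$ is a multiple of Lebesgue measure. This says that $\nu$ is flat, a contradiction.

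Choose $t$ strictly between the lower and upper limits of $\nu*w_1/\nu*w_2$, and put $w=w_1-tw_2$. There are $c_0>0$ and points $z_n$ such that $|z_{n+1}|\ge4|z_n|$ and
$$(-1)^n\,\nu*w(z_n)>c_0\nu_0(|z_n|).$$
We may take $|z_1|$ as large as we wish without changing $c_0$. By continuity, $(-1)^n\nu*w>c_0\nu_0(|z_n|)$ on a ball $O_n$ centred at $z_n$. We choose these balls with radii at most $1$ and total volume at most $1$.

Let $B$ be a fixed ball containing the support of $w$, and put $D=B\cup\bigcup_nO_n$. Since $|D|\le|B|+1$, the rate of jumps out of $D$ is bounded below. So $\mathbb E_x\tau_D\le C$, independently of the choice of the $z_n$.

Put $\varphi=-\mathbf 1_BLw$. Dynkin's formula gives
$$G_D\varphi=w+F,\qquad F=G_D(\mathbf 1_{D\setminus B}\,\nu*w),\qquad\|F\|_\infty\le C\nu_0(|z_1|).$$
The distance from $O_n$ to $D\setminus O_n$ is at least $|z_n|/2$. Stopping at $\tau_{O_n}$ and using the Lévy system, we get
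$$(-1)^nG_D\varphi(z_n)\ge(c_0-C\|F\|_\infty)\,\nu_0(|z_n|)\,\mathbb E_{z_n}\tau_{O_n},$$
$$G_D\mathbf 1_B(z_n)\le C\nu_0(|z_n|)\,\mathbb E_{z_n}\tau_{O_n}.$$
For large $|z_1|$, the ratio $G_D\varphi/G_D\mathbf 1_B$ alternates in sign along $(z_n)$ and stays away from zero. Thus (P) fails.

This completes the proof of the equivalences in Theorem 2. ∎

## 6. Minimality

We prove the last assertion of Theorem 2. Assume (i)–(iii). Let $g=G_D(\cdot,y_0)$ and $M(y)=\lim_{x\to\xi}G_D(x,y)/g(x)$. Use the sets of Section 4, with $U_0$ so small that $g\in\mathcal H(D,U_0)$ and $y_0\notin\overline{U_0}$. Accessibility means that $T_\infty g=G_Db(y_0)=\infty$.

If $\xi$ is inaccessible, (10) gives $M=G_Db/G_Db(y_0)$. This is the potential of a positive function, so it is not harmonic.

Let $\xi$ be accessible, and put $P_k=G_D(a\mathbf 1_{U_k})$. For fixed $r$ we have $I_r(P_k)\to0$. At $0$ this follows by dominated convergence. At infinity it follows from $I_r(P_k)=\int_{U_k}a\,G_D\mathbf 1_{B_{3r}}$.

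We have $P_k\le e_n+H_{W_n}P_k$ and $H_{W_n}P_k\le P_k$. So Proposition 7 and (4) give
$$\frac{P_k}g\le\frac{\kappa\,\big(1+C_nI_{r_{2n+1}}(P_k)\big)}{T_ng}\qquad\text{on }D_{n+1}.$$
Since $T_ng\to\infty$, it follows that
$$\lim_{k\to\infty}\limsup_{x\to\xi}\frac{P_k(x)}{g(x)}=0.\tag{13}$$

Let $O=D\setminus\overline{U_n}$ and $y\in O$. For $x\in D_{n+1}$,
$$\frac{G_D(x,y)}{g(x)}=\mathbb E_y\Big[\frac{G_D(x,X_{\tau_O})}{g(x)};\tau_O<\infty\Big].$$
By (C) and symmetry, the law of $X_{\tau_O}$ has density at most $C_{n,y}\,a$ on $D_{n+1}$. So for $k>n$, the event $\{X_{\tau_O}\in U_k\}$ contributes at most $C_{n,y}P_k(x)/g(x)$. On its complement, (11) allows dominated convergence as $x\to\xi$. By (13), $M=H_OM$. This holds for every $n$, so $M$ is harmonic.

Now let $0\le M'\le M$ be harmonic for the killed process. Both $M'$ and $M-M'$ are excessive, so $M=H_OM$ forces $M'=H_OM'$. Write $M'$ as an increasing limit of potentials $G_D\varphi_i$. By Hunt's switching identity [BG, Chapter VI], $H_OG_D\varphi_i$ agrees on $O$ with the Green potential of a measure carried by $D\cap\overline{U_n}$.

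Hence $M'(y)$ lies between $M'(y_0)$ times the infimum and $M'(y_0)$ times the supremum of $G_D(\cdot,y)/g$ on $D\cap\overline{U_n}$. Letting $n\to\infty$ gives $M'=M'(y_0)M$. ∎

## 7. Sharpness

For $1<p\le2$, let
$$\nu(z)=|z|^{-d-2}\log^{-p}(e+1/|z|).$$
This density is radially decreasing and satisfies $(\mathrm D_\xi)$ and $(\mathrm R_\xi)$ for both values of $\xi$.

**The series in Theorem 1.** Take $A=I$ and $\xi=0$. Conditions (C) and (E) hold, and Proposition 7 gives $\Lambda_n=O(n^p)$. Yet the limit fails, by Section 5.2. Since $p$ may be arbitrarily close to $1$, the hypothesis $\sum\Lambda_n^{-1}=\infty$ cannot be replaced by $\sum\Lambda_n^{-s}=\infty$ for any $s<1$.

**The modulus in Theorem 3.** Take $A=0$ and $p=2$. Then $\sigma(r)\asymp1/\log(1/r)$ near $0$, and $\sigma(r)\asymp\log r$ near infinity. So limits exist for every open set, at finite points and at infinity, with logarithmic rates.

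At finite points this rate is optimal up to the value of $\gamma$. Let $D=B_1\setminus\{x_1=0\}$ and
$$f(x)=\mathbb E_x(Z_{\tau_D})^+,\qquad g(x)=\mathbb E_x|Z_{\tau_D}| .$$
The large jumps have a finite first moment, so $f,g\in\mathcal H(D,B_1)$. Optional stopping gives $f(x)-f(-x)=x_1$, and $g$ is even. We also have
$$\psi(\theta)\ge c\theta^2\sigma(1/|\theta|)\ge c\theta^2/\log(e+|\theta|).$$
So Proposition 7 and (12) give $g(x)\le C\mathbb E_x\tau_D\le C|x_1|\log(1/|x_1|)$ on $D\cap B_{1/4}$. Comparing $f/g$ at the points $\pm(r/2,0,\dots,0)$, we obtain
$$\operatorname{osc}_{D\cap B_r}\frac fg\ge\frac c{\log(1/r)}\asymp\sigma(r),\qquad r\le1/4 .$$

If the constants $\Lambda_n$ were bounded for this $D$, Theorem 1(c) would give a power rate. They are therefore unbounded. So hypothesis F1 of [KSV] and the scale-invariance hypothesis of [JK] both fail for this process, while Theorems 2 and 3 apply to it.
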